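# A short proof of the Feynman–Kac formula for multi-polaron Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinrichs and Matte proved a Feynman–Kac formula for the full semigroup of Fröhlich-type Hamiltonians without ultraviolet cutoff. It allows singular electric and magnetic potentials, on open sets satisfying a Brownian tail condition. We give a short proof of the same formula on every open set. Along each path, the operator-valued integrand is bounded by a power of the modulus of its vacuum matrix element. That power is the vacuum integrand of another polaron model, so it is integrable because that model is bounded below. Dominated convergence then removes the cutoff, with no exponential martingale estimates.

## 1. Introduction

**Known results.** The path integral for vacuum matrix elements of the polaron semigroup goes back to Feynman [Fe]. Exponential moments of his action were estimated in [DV, BT]. Polzer [Po] recently derived vacuum formulas for a class of translation-invariant models from the Dyson expansion of Desio and Seiringer [DS].

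A normal-ordered formula that applies to every vector was obtained by Güneysu, Matte and Møller [GMM] with a cutoff, and by Matte and Møller [MM] for the renormalized Nelson model. See [FH] for the spin boson model. For polarons without cutoff, the result is the main theorem of Hinrichs and Matte [HM, Theorem 3.11]. I know of no other proof of it. They assume

$$\sup_{x\in\Lambda}\mathbb P\big[t<\tau,\ d_\Lambda(x+b_t,x)\ge r\big]\le a\,e^{-Cr^2/t}\qquad(r,t>0),$$

where $b$ is Brownian motion, $\tau$ is the exit time of $x+b$ from the open set $\Lambda$, and $d_\Lambda$ is the intrinsic distance.

**What is new.** We prove their theorem with the same Hamiltonian and the same integrand, without using the tail condition. The main parts of their argument are replaced as follows.

| In [HM] | Here |
|---|---|
| Exponential moments of the creation and annihilation terms, by a martingale bootstrap and the tail condition (§5) | The deterministic inequality $\Vert U^\pm\Vert^2\le2\operatorname{Re}u$ (Lemma 1) |
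| Exponential moments of the action $u$, by a second bootstrap (§6) | The lower bound for the Hamiltonian with coupling $\sqrt{p/2}\,(v\oplus\bar v)$ (Lemma 4) |
| The cutoff formula, by a stochastic differential equation, identification of a generator, and approximation of $\Lambda$, $A$, $V$ (§4, §7, Appendix B) | One Duhamel comparison, starting from the scalar formula (Proposition 2) |
| Uniform $L^p$ convergence of the integrands (§§5–7) | Convergence in probability under a single majorant (§§6–7) |

Hinrichs and Matte also obtain $x$-uniform moment bounds and $L^p$–$L^q$ estimates. These are not part of the theorem, and we neither use nor reprove them.

**Inputs and credit.** Apart from textbook facts, we use only the Feynman–Kac–Itô theory of scalar Schrödinger operators, stated in §2.3, which involves no quantum field. No result of [HM] is used.

The normal-ordered integrand and its calculus on exponential vectors come from [GMM]. Lemma 1 is an elementary relative of the hypercontractive estimates of Euclidean field theory [Ne, GRS]. Absorbing a power of a real Feynman weight into the coupling constant is a familiar device. Lemma 3 is the Lieb–Yamazaki argument [LY], adapted to this setting in [HM]. The Itô computation in Lemma 5 follows [MM, HM], where the integrand is defined by its outcome.

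## 2. Setting and statement

### 2.1 Fock space

Let $(\mathcal K,\mu)$ be a $\sigma$-finite measure space with $\mathfrak k=L^2(\mu)$ separable. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak k$, with number operator $N$ and field operators $\varphi(f)=a^\dagger(f)+a(f)$. Inner products are antilinear in the first argument. The exponential vectors $\epsilon(f)=(f^{\otimes m}/\sqrt{m!})_{m\ge0}$ are total, and

$$\langle\epsilon(g)|\epsilon(f)\rangle=e^{\langle g|f\rangle},\qquad a(g)\epsilon(f)=\langle g|f\rangle\epsilon(f),\qquad e^{-tN}\epsilon(f)=\epsilon(e^{-t}f).$$

We use the standard bound $\|\varphi(f)\psi\|\le2\|f\|\,\|(N+1)^{1/2}\psi\|$. The pointwise annihilation operator $(a(k)\psi)_m=\sqrt{m+1}\,\psi_{m+1}(k,\cdot)$ satisfies

$$\int\|a(k)\psi\|^2d\mu=\|N^{1/2}\psi\|^2,\qquad\int\|(N+1)^{-1/2}a(k)\psi\|^2d\mu\le\|\psi\|^2.\tag{1}$$

### 2.2 The Hamiltonian

Let $\Lambda\subset\mathbb R^d$, $d\ge2$, be open and nonempty, and let $A\in L^2_{\rm loc}(\Lambda,\mathbb R^d)$. Let $V=V_+-V_-$, where $V_\pm\ge0$, $V_+\in L^1_{\rm loc}(\Lambda)$, and $V_-$ is the restriction of a Kato-class function on $\mathbb R^d$.

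Let $v:\Lambda\times\mathcal K\to\mathbb C$ and $\lambda:\mathcal K\to[0,\infty)$ be measurable, with the following properties.

**(a)** Each $v(\cdot,k)$ is smooth and bounded, has bounded gradient, and satisfies $-\frac12\Delta v(\cdot,k)=\lambda(k)v(\cdot,k)$.

**(b)** $L_1(v)<\infty$, and $L_E(v)\to0$ as $E\to\infty$, where

$$L_E(v)^2=\sup_{x\in\Lambda}\int\frac{E|v(x,k)|^2+\frac12|\nabla_xv(x,k)|^2}{(E+\lambda(k))^2}\,d\mu(k),\qquad E\ge1.$$

Put $D=\nabla-iA$. Let $\mathfrak q$ be the closure in $L^2(\Lambda,\mathcal F)$ of the form

$$\tfrac12\|D\Psi\|^2+\|V_+^{1/2}\Psi\|^2+\|N^{1/2}\Psi\|^2\quad\text{on}\quad\mathcal C=C_c^\infty(\Lambda)\otimes_{\rm alg}\mathcal D(N^{1/2}).$$

By the Kato condition and the diamagnetic inequality, $V_-$ is infinitesimally $\mathfrak q$-bounded. The form $\mathfrak q-V_-$ defines $H_0=h\otimes1+1\otimes N$, where $h=\frac12(-i\nabla-A)^2+V$ is the scalar Dirichlet operator with form core $C_c^\infty(\Lambda)$.

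The **polaron Hamiltonian** $H(v)$ is the operator of the form $\mathfrak q-V_-+\mathfrak w(v)$ on $\mathcal D(\mathfrak q)$, where

$$\mathfrak w(v)[\Psi]=2\operatorname{Re}\int J_\Psi\,d\mu,\qquad J_\Psi(k)=\int_\Lambda\overline{v(x,k)}\,\langle\Psi(x)|a(k)\Psi(x)\rangle\,dx.$$

Lemma 3 shows that this form is well defined, closed and semibounded.

A **bounded coupling** is a bounded measurable map $\vartheta:\Lambda\to\mathfrak k$. Write $\varphi(\vartheta)$ for the operator acting as $\varphi(\vartheta(x))$ at each $x$. By the Kato–Rellich theorem, $H(\vartheta)=H_0+\varphi(\vartheta)$ is selfadjoint on $\mathcal D(H_0)$ and semibounded.

Let $P_n$ be multiplication by $1_{\{\lambda<n\}}$, and put $v^n=P_nv$. This satisfies (a) and (b). It is also a bounded coupling, since $\|v^n(x)\|\le(1+n)L_1(v)$. The two definitions of $H(v^n)$ agree by Fubini's theorem.

Functions on $\Lambda$ are extended by zero to $\mathbb R^d$.

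### 2.3 The scalar input

Let $b$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathfrak F_s)$ satisfying the usual conditions. For $x\in\Lambda$, put $X_s=x+b_s$, and let $\tau$ be its first exit time from $\Lambda$. We suppress $x$ from the notation.

For $B\in L^2_{\rm loc}(\mathbb R^d,\mathbb R^d)$, put

$$I_t[B]=\frac12\int_0^tB(X_s)\cdot dX_s-\frac12\int_0^tB(\hat X_s)\cdot d\hat X_s,\qquad\hat X_s=X_{t-s}.$$

The second integral is an Itô integral in the filtration of the reversed process. For $B\in C_c^\infty$, $I_t[B]$ is the usual Stratonovich integral.

Exhaust $\Lambda$ by open sets $\Lambda_j\Subset\Lambda_{j+1}$. Set $I_t=I_t[1_{\Lambda_j}A]$ on the event that $X$ stays in $\Lambda_j$ up to time $t$, and put

$$Z_t=1_{\{t<\tau\}}\exp\Big(-\int_0^tV(X_s)\,ds-iI_t\Big).$$

This is the factor $\chi_{\{t<\tau_\Lambda(x)\}}e^{-\overline S_t(x)}$ of [HM]. We quote two scalar facts, valid for each $t>0$.

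**(S1)** These definitions are meaningful and consistent for a.e. $x$. If $B_m\to B$ a.e. with a common majorant in $L^2_{\rm loc}$, then $I_t[B_m]\to I_t[B]$ in probability for a.e. $x$. See [Ma, Lemma 9.1, Theorem 9.2, §9.2].

**(S2)** (Feynman–Kac–Itô formula.) For $\eta\in L^2(\Lambda)$, we have $(e^{-th}\eta)(x)=\mathbb E[Z_t\eta(X_t)]$ for a.e. $x$. For locally square-integrable $A$, this goes back to [Hu]. The version stated here is the field-free case of [Ma, Theorem 1.1, Corollary 1.4].

Note that $|Z_t|$ is the weight belonging to $A=0$.

### 2.4 The integrand

For $t>0$, $z\in\mathbb C$ and $f,g\in\mathfrak k$, define

$$F_{t/2}(f)=\sum_{j\ge0}\frac{a^\dagger(f)^j}{j!}\,e^{-tN/2},\qquad\mathcal W_t(z,f,g)=e^zF_{t/2}(-f)F_{t/2}(-g)^*.$$

For a bounded measurable path $s\mapsto\theta_s\in\mathfrak k$, put

$$U_t^-[\theta]=\int_0^te^{-s}\theta_s\,ds,\qquad U_t^+[\theta]=\int_0^te^{-(t-s)}\theta_s\,ds,\qquad u_t[\theta]=\int_0^t\langle\theta_s|U_s^+[\theta]\rangle\,ds.$$

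Set $W_t[\theta]=\mathcal W_t(u_t[\theta],U_t^+[\theta],U_t^-[\theta])$ and $W_0[\theta]=1$. For a bounded coupling $\vartheta$, the notation $[\vartheta]$ refers to the path $\theta_s=\vartheta(X_s)$.

In general $v(x,\cdot)\notin\mathfrak k$, and [HM] defines the integrand as follows. Fix $\sigma\ge2$, and on $\Lambda$ put

$$\beta^\pm=\frac{1_{\{\lambda\ge\sigma\}}\,v}{\lambda\mp1},\qquad\alpha^\pm=\nabla_x\beta^\pm,\qquad\rho=\langle\beta^-|\beta^+\rangle.$$

By (b), these are bounded maps into $\mathfrak k$, $\mathfrak k^d$ and $\mathbb R$. A time subscript on a function of $x$ denotes evaluation along $X$, as in $\beta_s^\pm=\beta^\pm(X_s)$. With the $L^2$-martingales $M_t^\pm=\int_0^te^{\pm s}\alpha_s^\pm\cdot db_s$, set

$$\begin{aligned}
U_{\sigma,t}^-&=U_t^-[v^\sigma]+\beta_0^--e^{-t}\beta_t^-+M_t^-,\\
U_{\sigma,t}^+&=U_t^+[v^\sigma]+e^{-t}\beta_0^+-\beta_t^++e^{-t}M_t^+,
\end{aligned}\tag{2}$$

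$$\begin{aligned}
u_{\sigma,t}={}&u_t[v^\sigma]+\tfrac12(\rho_0+\rho_t)-e^{-t}\langle\beta_t^-|\beta_0^++M_t^+\rangle+\langle M_t^-|\beta_0^+\rangle\\
&+\int_0^t\big(\tfrac12\langle\alpha_s^-|\alpha_s^+\rangle-\rho_s\big)\,ds+\int_0^t\big(e^{-s}\langle\alpha_s^-|M_s^+\rangle-i\operatorname{Im}\langle\alpha_s^-|\beta_s^+\rangle\big)\cdot db_s.
\end{aligned}\tag{3}$$

Finally, set $W_{\sigma,t}=\mathcal W_t(u_{\sigma,t},U_{\sigma,t}^+,U_{\sigma,t}^-)$ and $W_{\sigma,0}=1$.

**Theorem.** *Let $\Lambda$ be any nonempty open set, and let $A,V,v$ be as in §2.2. For all $\sigma\ge2$, $t\ge0$ and $\Psi\in L^2(\Lambda,\mathcal F)$,*

$$(e^{-tH(v)}\Psi)(x)=\mathbb E\big[Z_t\,W_{\sigma,t}^*\,\Psi(X_t)\big]\qquad\text{for a.e. }x\in\Lambda.$$

*The expectation converges absolutely for a.e. $x$.*

## 3. The action controls the whole integrand

**Lemma 1.** *For $t>0$, the map $\mathcal W_t$ is continuous in operator norm. For every bounded measurable path $\theta$,*

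$$\|U_t^\pm[\theta]\|^2\le2\operatorname{Re}u_t[\theta],\qquad\|W_t[\theta]\|\le2e^{p_t\operatorname{Re}u_t[\theta]},\qquad p_t:=\frac5{1-e^{-t}}.\tag{4}$$

*Proof.* Since $(U_s^+)'=\theta_s-U_s^+$ a.e., integrating the derivative of $\|U_s^+\|^2$ gives

$$\|U_t^+\|^2+2\int_0^t\|U_s^+\|^2ds=2\operatorname{Re}u_t.$$

Replacing $\theta_s$ by $\theta_{t-s}$ interchanges $U_t^+$ and $U_t^-$. It also conjugates

$$u_t=\iint_{0<r<s<t}e^{-(s-r)}\langle\theta_s|\theta_r\rangle\,dr\,ds.$$

This proves the first inequality for both signs.

Put $\delta=1-e^{-t}$. On the $m$-particle sector, the squared norm of $a^\dagger(f)^je^{-tN/2}$ is at most

$$\|f\|^{2j}\,j!\binom{m+j}{j}(1-\delta)^m\le j!\,y^j,\qquad y=\|f\|^2/\delta,$$

by the binomial theorem. Different sectors have orthogonal images, so this bound holds on $\mathcal F$. Hence the terms of $F_{t/2}$ are continuous polynomials in $f$, and the series converges in norm, uniformly on bounded sets. This gives continuity. By Cauchy–Schwarz,

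$$\|F_{t/2}(f)\|\le\sum_j2^{-j/2}\Big(\frac{(2y)^j}{j!}\Big)^{1/2}\le\sqrt2\,e^y.$$

Thus $\|W_t\|\le2\exp\big(\operatorname{Re}u_t+(\|U_t^+\|^2+\|U_t^-\|^2)/\delta\big)$. The first inequality in (4) now gives the second. ∎

## 4. Bounded couplings

**Proposition 2.** *For every bounded coupling $\vartheta$, all $t\ge0$ and all $\Psi\in L^2(\Lambda,\mathcal F)$,*

$$(e^{-tH(\vartheta)}\Psi)(x)=\mathbb E\big[Z_tW_t[\vartheta]^*\Psi(X_t)\big]\qquad\text{for a.e. }x.$$

*Proof.* Call the right side $(T_t\Psi)(x)$. We show that $T_t$ and $e^{-tH(\vartheta)}$ solve the same Volterra equation on any interval $[0,t_0]$.

Write $\theta_s=\vartheta(X_s)$. Since $|u_t|\le t(1-e^{-t})\|\vartheta\|_\infty^2$, Lemma 1 gives $\|W_t\|\le2e^{5t\|\vartheta\|_\infty^2}$. By (S2) with $A=0$, the operators $T_t$, $t\le t_0$, are therefore uniformly bounded on $L^2(\Lambda,\mathcal F)$. The bound on field operators in §2.1 gives

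$$\|\varphi(\theta_s)e^{-rN}\|+\|\varphi(\vartheta)e^{-rH_0}\|\le Cr^{-1/2},\qquad0<r\le t_0.\tag{5}$$

*Step 1: the scalar Markov property.* For $B\in C_c^\infty$, the Stratonovich integral $I_t[B]$ is a measurable additive functional of the path. Approximate $1_{\Lambda_j}A$ by such $B$ with summable $L^2$ errors. Then (S1) applies to $X$. It also applies to the shifted path $X_{s+\cdot}$, because $X_s$ has a density. So measurability and additivity pass to the limit.

Hence, for $0<s<t$ and a.e. $x$, we have $Z_t=Z_s\cdot Z_{t-s}(X_{s+\cdot})$ almost surely. The Markov property of $X$ and (S2), applied to each component of $\Psi$, give

$$\mathbb E[Z_t\Psi(X_t)\mid\mathfrak F_s]=Z_s\,(e^{-(t-s)h}\Psi)(X_s).\tag{6}$$

*Step 2: Duhamel's formula along a path.* We have $F_{s/2}(g)\epsilon(f)=\epsilon(e^{-s/2}f+g)$, and hence $F_{s/2}(g)^*\epsilon(f)=e^{\langle g|f\rangle}\epsilon(e^{-s/2}f)$. Therefore

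$$W_s\epsilon(f)=e^{u_s-\langle U_s^-|f\rangle}\epsilon(f_s),\qquad f_s=e^{-s}f-U_s^+.$$

Put $g_s=e^{-(t-s)}g$. For a.e. $s$,

$$\big(u_s-\langle U_s^-|f\rangle\big)'=-\langle\theta_s|f_s\rangle,\qquad\langle g_s|f_s\rangle'=-\langle g_s|\theta_s\rangle.$$

So the Lipschitz function $m(s)=\langle\epsilon(g_s)|W_s\epsilon(f)\rangle$ satisfies

$$m'(s)=-\big(\langle\theta_s|f_s\rangle+\langle g_s|\theta_s\rangle\big)m(s)=-\langle\varphi(\theta_s)\epsilon(g_s)|W_s\epsilon(f)\rangle.$$

Integrating over $[0,t]$ gives

$$W_t^*=e^{-tN}-\int_0^tW_s^*\varphi(\theta_s)e^{-(t-s)N}\,ds\tag{7}$$

between exponential vectors. By (5) and totality, (7) holds weakly on $\mathcal F$.

*Step 3: comparison.* Apply (7) to $Z_t\Psi(X_t)$, pair with a test vector $\Phi(x)$, where $\Phi\in L^2(\Lambda,\mathcal F)$, and integrate with respect to $dx\,d\mathbb P$. Fubini's theorem applies by (5) and (S2) with $A=0$. The operator under the integral in (7) is bounded and $\mathfrak F_s$-measurable. Thus (6) gives, weakly,

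$$T_t=e^{-tH_0}-\int_0^tT_s\,\varphi(\vartheta)\,e^{-(t-s)H_0}\,ds.$$

Differentiating $e^{-sH(\vartheta)}e^{-(t-s)H_0}$ in $s$ shows that $e^{-tH(\vartheta)}$ solves the same equation. For $\kappa>0$, the finite number $y=\sup_{t\le t_0}e^{-\kappa t}\|T_t-e^{-tH(\vartheta)}\|$ therefore satisfies

$$y\le Cy\int_0^\infty e^{-\kappa r}r^{-1/2}dr=Cy\sqrt{\pi/\kappa}.$$

Taking $\kappa$ large gives $y=0$. ∎

## 5. The form bound supplies an integrable majorant

**Lemma 3.** *For $E\ge1$ and $\Psi\in\mathcal D(\mathfrak q)$,*

$$\int|J_\Psi|\,d\mu\le2L_E(v)\big(\mathfrak q[\Psi]+E\|\Psi\|^2\big).\tag{8}$$

*Consequently $H(v)$ is well defined, the operators $H(v)$ and $H(v^n)$ have a common lower bound, and $e^{-tH(v^n)}\to e^{-tH(v)}$ in norm.*

*Proof.* First let $\Psi\in\mathcal C$. Put $G(x,k)=\langle\Psi(x)|a(k)\Psi(x)\rangle$ and $\gamma=v/(E+\lambda)$. By (a), $v=(E-\frac12\Delta)\gamma$. Since $G(\cdot,k)\in C_c^\infty(\Lambda)$, integration by parts gives

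$$J_\Psi=\int_\Lambda\big(E\bar\gamma\,G+\tfrac12\nabla\bar\gamma\cdot\nabla G\big)\,dx.$$

As $A$ is real, $\partial_jG=\langle D_j\Psi|a(k)\Psi\rangle+\langle\Psi|a(k)D_j\Psi\rangle$. With $\nu(x)=\|(N+1)^{1/2}\Psi(x)\|$, the relations (1) imply

$$\|G(x,\cdot)\|_{\mathfrak k}\le\nu(x)\|\Psi(x)\|,\qquad\|\partial_jG(x,\cdot)\|_{\mathfrak k}\le2\nu(x)\|D_j\Psi(x)\|.$$

Cauchy–Schwarz, first in $k$ and then in $x$, yields

$$\int|J_\Psi|\,d\mu\le L_E(v)\,\|\nu\|_2\,\big(E\|\Psi\|^2+2\|D\Psi\|^2\big)^{1/2}.$$

This implies (8) on $\mathcal C$.

For general $\Psi$, take $\Psi_m\in\mathcal C$ converging to $\Psi$ in form norm. By (1), along a subsequence $a(k)\Psi_m\to a(k)\Psi$ in $L^2(\Lambda,\mathcal F)$ for a.e. $k$. Each $v(\cdot,k)$ is bounded, so $J_{\Psi_m}\to J_\Psi$ a.e. along this subsequence. Fatou's lemma gives (8).

By (8) and (b), $\mathfrak w(v)$ is infinitesimally $\mathfrak q$-bounded, so the KLMN theorem defines $H(v)$. The lower bound is uniform in $n$ because $L_E(v^n)\le L_E(v)$. On $\{\lambda\ge n\}$ we have $n+\lambda\le2(1+\lambda)$, so

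$$L_1(v-v^n)\le2L_n(v)\longrightarrow0.$$

Applying (8) to $v-v^n$ gives $|\mathfrak w(v)-\mathfrak w(v^n)|\le8L_n(v)(\mathfrak q+1)$. This implies norm resolvent convergence and, with the common lower bound, norm convergence of the semigroups [RS, Theorems VIII.25(c) and VIII.20]. ∎

**Lemma 4.** *Let $t>0$ and $R=\sup_{n\in\mathbb N}\operatorname{Re}u_t[v^n]$. For every $p>0$ and $0\le\eta\in L^2(\Lambda)$, the function*

$$x\longmapsto\mathbb E\big[|Z_t|\,e^{pR}\,\eta(X_t)\big]$$

*belongs to $L^2(\Lambda)$.*

*Proof.* The action is additive over disjoint sets of modes: for $m>n$,

$$u_t[v^m]=u_t[v^n]+u_t[v^m-v^n].$$

Its real part is nonnegative by (4). Hence $\operatorname{Re}u_t[v^n]$ increases to $R$.

Take two disjoint copies of $\mathcal K$, with the same $\lambda$ on each, and consider the coupling

$$w=\sqrt{p/2}\,(v\oplus\bar v).$$

It satisfies (a) and (b), with $L_E(w)=\sqrt p\,L_E(v)$. Its cutoff action is

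$$u_t[w^n]=\tfrac p2\big(u_t[v^n]+\overline{u_t[v^n]}\big)=p\operatorname{Re}u_t[v^n].$$

Let $H_n'$ be the Hamiltonian with coupling $w^n$, potential $V$ and vector potential $0$. By Lemma 3, $H_n'\ge-c$ with $c$ independent of $n$. Since $\langle\epsilon(0)|W_t\epsilon(0)\rangle=e^{u_t}$, the vacuum component of Proposition 2 reads

$$\mathbb E\big[|Z_t|\,e^{p\operatorname{Re}u_t[v^n]}\,\eta(X_t)\big]=\big\langle\epsilon(0)\,\big|\,\big(e^{-tH_n'}\eta\,\epsilon(0)\big)(x)\big\rangle.$$

The right side has $L^2(\Lambda)$ norm at most $e^{ct}\|\eta\|_2$. Monotone convergence finishes the proof. ∎

## 6. Convergence of the integrands

It remains to recognize (2) and (3) as limits of the cutoff expressions.

**Lemma 5.** *Let $x\in\Lambda$, $t>0$ and $\sigma\ge2$. On $\{t<\tau\}$, we have $\|W_t[v^n]-W_{\sigma,t}\|\to0$ in probability.*

*Proof. Step 1: the case $v=v^n$.* We claim that in this case (2) and (3) equal $U_t^\pm[v]$ and $u_t[v]$ almost surely on $\{t<\tau\}$. The modes with $\lambda<\sigma$ contribute the same terms to both sides. So we may assume that $v$ is supported in $\{\sigma\le\lambda<n\}$.

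For balls $B'\Subset B\Subset\Lambda$, (a) and interior elliptic estimates give

$$\|v(\cdot,k)\|_{C^2(B')}\le C_{n,B,B'}\|v(\cdot,k)\|_{L^2(B)}.$$

The right side is square-integrable in $k$. By dominated convergence, $\beta^\pm\in C^2(\Lambda,\mathfrak k)$, with derivatives computed pointwise in $k$. We may therefore apply Itô's formula up to the exit time from each $\Lambda_j$, and hence at all times before $\tau$.

Since $(\pm1+\frac12\Delta)\beta^\pm=-v$,

$$d(e^{\pm s}\beta_s^\pm)=-e^{\pm s}v_s\,ds+dM_s^\pm.$$

Integrating proves the claim for (2).

Next apply the product rule to $\langle e^{-s}\beta_s^-|e^sU_s^+\rangle$, where $U_s^+=U_s^+[v]$ and $d(e^sU_s^+)=e^sv_s\,ds$. This gives

$$u_t[v]=-\langle\beta_t^-|U_t^+\rangle+\int_0^t\langle\alpha_s^-|U_s^+\rangle\cdot db_s+\int_0^t\langle\beta_s^-|v_s\rangle\,ds.$$

By (2), the first two terms are

$$-\langle\beta_t^-|U_t^+\rangle=\rho_t-e^{-t}\langle\beta_t^-|\beta_0^++M_t^+\rangle,\tag{9}$$

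$$\int_0^t\langle\alpha_s^-|U_s^+\rangle\cdot db_s=\langle M_t^-|\beta_0^+\rangle+\int_0^t\langle\alpha_s^-|e^{-s}M_s^+-\beta_s^+\rangle\cdot db_s.\tag{10}$$

For the third term, note that $\rho=\int|v|^2(\lambda^2-1)^{-1}d\mu$ and $\lambda\beta^+=v+\beta^+$. Hence

$$\tfrac12\nabla\rho=\operatorname{Re}\langle\alpha^-|\beta^+\rangle,\qquad\tfrac14\Delta\rho=\tfrac12\langle\alpha^-|\alpha^+\rangle-\rho-\langle\beta^-|v\rangle.$$

Itô's formula for $\rho/2$ therefore gives

$$\int_0^t\langle\beta_s^-|v_s\rangle\,ds=\tfrac12(\rho_0-\rho_t)+\int_0^t\big(\tfrac12\langle\alpha_s^-|\alpha_s^+\rangle-\rho_s\big)\,ds+\int_0^t\operatorname{Re}\langle\alpha_s^-|\beta_s^+\rangle\cdot db_s.\tag{11}$$

The sum of (9), (10) and (11) is (3). This proves the claim.

*Step 2: general $v$.* Let $n>\sigma$. By Step 1, on $\{t<\tau\}$ the quantities $U_t^\pm[v^n]$ and $u_t[v^n]$ are given by (2) and (3) with $P_n$ applied to every $\alpha^\pm$, $\beta^\pm$ and $M^\pm$, including those in $\rho$.

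The projections $P_n$ converge strongly to $1$, so all terms outside the integrals converge. The integrands in (3) converge pointwise. They are bounded by $C(1+\|M_s^+\|)$, which lies in $L^2(ds\,d\mathbb P)$ on $[0,t]$. By dominated convergence and the Itô isometry, the integrals converge in $L^2(\mathbb P)$.

Thus $(u_t[v^n],U_t^+[v^n],U_t^-[v^n])$ converges in probability on $\{t<\tau\}$ to $(u_{\sigma,t},U_{\sigma,t}^+,U_{\sigma,t}^-)$. The lemma follows from the continuity of $\mathcal W_t$. ∎

## 7. Proof of the theorem

The case $t=0$ is trivial, so let $t>0$. By Proposition 2, for a.e. $x$ and all $n\in\mathbb N$,

$$(e^{-tH(v^n)}\Psi)(x)=\mathbb E\big[Z_tW_t[v^n]^*\Psi(X_t)\big].\tag{12}$$

By Lemma 3, the left side converges to $e^{-tH(v)}\Psi$ in $L^2$, and hence a.e. along a subsequence.

By Lemma 5, the integrand on the right converges in probability to $Z_tW_{\sigma,t}^*\Psi(X_t)$. By Lemma 1, for every $n$ its norm is at most

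$$2\,|Z_t|\,e^{p_tR}\,\|\Psi(X_t)\|.$$

By Lemma 4 with $p=p_t$ and $\eta=\|\Psi(\cdot)\|$, this majorant has finite expectation for a.e. $x$. Dominated convergence in (12) proves the formula and the absolute convergence of its right side. ∎
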